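\documentclass[11pt]{article}

\usepackage{amssymb, amsmath, fullpage, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\DeclareMathOperator{\head}{head}
\DeclareMathOperator{\tail}{tail}
\newcommand{\SSSS}{{\mathfrak S}}

\begin{document}

\title{A short count of the cycles in the graph\\ of $312$-avoiding permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ehrenborg, Kitaev and Steingr\'{\i}msson proved that the graph of overlapping $312$-avoiding permutations of length $n$ has $\binom{2d}{d}$ closed walks of length $d$ whenever $d \leq n$, and deduced a formula for its number of $d$-cycles. We give a short bijective proof. Label each edge by the number of right-to-left minima that its last letter destroys. Reading the labels is then a bijection from the closed walks of length $d$ to the lists of $d$ non-negative integers with sum at most $d$.
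\end{abstract}

\section{Introduction and preliminaries}

The {\em De Bruijn graph} has the strings of length $n$ over a $q$-letter alphabet as its vertices, and one moves along an edge by appending a letter and deleting the first one. Its cycles are easy to count. After $n$ steps nothing remains of the starting vertex, so each word of length $d$ is spelled by exactly one closed walk. There are therefore $q^{d}$ closed walks of length $d$, and M\"obius inversion gives
\begin{equation}
  \frac{1}{d} \sum_{k | d} \mu(d/k)\, q^{k}
  \label{equation_de_Bruijn}
\end{equation}
cycles of length $d$, where $\mu$ is the M\"obius function; see~\cite{Golomb}.

Replacing strings by permutations gives the {\em graph of overlapping permutations} $G(n)$, which goes back to Chung, Diaconis and Graham~\cite{CDG}. Ehrenborg, Kitaev and Steingr\'{\i}msson~\cite{EKS} studied the subgraph $G(n,312)$ formed by the $312$-avoiding permutations. Their main theorem states that for $d \leq n$ its number of $d$-cycles is
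\begin{equation}
  \frac{1}{d} \sum_{k | d} \mu(d/k) \binom{2k}{k}.
  \label{main_formula}
\end{equation}
Their proof lifts a closed walk to a carefully chosen bi-infinite sequence of real numbers. It then separates the increasing and decreasing parts of this sequence, shows that it has a cut point when the decreasing part is empty, and cuts it into indecomposable permutations. The resulting cyclic compositions are counted with the Catalan generating function.

We know of no other proof of~\eqref{main_formula} in the literature, but there is related work. Qin and Yan~\cite{Qin_Yan} treated the $(231, 4\bar{1}32)$-avoiding subgraph by means of marked Motzkin and Riordan paths, and gave bijective proofs of two Catalan identities used in~\cite{EKS}. Asplund and Fox~\cite{Asplund_Fox} counted the $2$-cycles of $G(n)$, and Borga and Penaguiao~\cite{Borga_Penaguiao} studied the cycle polytope of $G(n,312)$. Barkley and Defant~\cite{Barkley_Defant} showed that $\binom{2d}{d}$ also counts the $312$-avoiding total orders of the integers that are invariant under translation by $d$. These orders are close to the bi-infinite sequences of~\cite{EKS}, and passing from walks to them again requires a lifting argument.

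Here we prove~\eqref{main_formula} by the argument given above for~\eqref{equation_de_Bruijn}. We let the non-negative integers act as instructions for moving in $G(n,312)$, in such a way that after $n$ steps the starting vertex is forgotten. The closed walks of length $d$ then correspond to the words of length $d$ with sum at most $d$, and there are $\binom{2d}{d}$ such words. The proof consists of three short lemmas, and uses no infinite sequences, Catalan numbers or generating functions.

Two of the ingredients are classical. The rule for extending a $312$-avoiding permutation is, up to symmetry, the Catalan generating tree of West~\cite{West}. In the language of Knuth~\cite[Section~2.2.1]{Knuth}, the right-to-left minima form a stack and our labels count pops. Automata that forget their starting state are the definite automata of Perles, Rabin and Shamir~\cite{PRS}. What we add is the observation that the extension rule makes $G(n,312)$ into such an automaton, together with the description of the words that label closed walks. Everything we need is proved below.

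Section~\ref{section_minima} describes how to append a letter to a $312$-avoiding permutation. Section~\ref{section_graph} states the theorem and reduces it to counting closed walks. The bijection is defined in Section~\ref{section_bijection} and inverted in Section~\ref{section_inverse}, and Section~\ref{section_open} contains two questions.

\section{Pattern-avoiding permutations and right-to-left minima}
\label{section_minima}

The {\em standardization} $\Pi(x)$ of a list $x$ of $m$ distinct real numbers is the permutation of $\{1, \ldots, m\}$ with the same relative order as $x$. A permutation $\pi = \pi_{1} \cdots \pi_{m}$ {\em avoids} $312$ if no three of its letters, read from left to right, standardize to $312$. We write $\SSSS_{m}(312)$ for the set of these permutations and $\varepsilon$ for the empty permutation. For $m \geq 1$, deletion of the first letter is denoted by
$$ \partial \pi = \Pi(\pi_{2} \cdots \pi_{m}) . $$

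A {\em right-to-left minimum} of $\pi$ is a letter with no smaller letter to its right. Let $r(\pi)$ be the number of these. We number them from the right, so that they decrease, and the last of them is the letter $1$.

For an integer $a \geq 0$ define $\pi * a = \Pi(\pi_{1} \cdots \pi_{m}\, x)$, where the new letter $x$ is
\begin{itemize}
\item larger than all letters of $\pi$, if $a = 0$;
\item just below the $a$th right-to-left minimum $y$, say $x = y - 1/2$, if $1 \leq a \leq r(\pi)$;
\item smaller than all letters of $\pi$, if $a > r(\pi)$.
\end{itemize}
In particular $\varepsilon * a = 1$ for every $a$. Repeated products are evaluated from left to right.

\begin{example}
The right-to-left minima of $\pi = 21435$ are $5$, $3$ and $1$. We have $\pi * 0 = 214356$, $\pi * 1 = 214365$, $\pi * 2 = 215463$, and $\pi * a = 325461$ for all $a \geq 3$.
\end{example}

\begin{lemma}
\label{lemma_append}
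Let $\pi \in \SSSS_{m}(312)$ with $m \geq 1$, and put $r = r(\pi)$.
\begin{itemize}
\item[(a)] The elements of $\SSSS_{m+1}(312)$ whose first $m$ letters standardize to $\pi$ are the distinct permutations $\pi * 0, \ldots, \pi * r$. For $a \geq r$ we have $\pi * a = \pi * r$, and this permutation ends with $1$.
\item[(b)] For $0 \leq a \leq r$ we have $r(\pi * a) = r + 1 - a$.
\item[(c)] For all $a \geq 0$ we have $\partial(\pi * a) = (\partial \pi) * a$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Append a new letter $x$ to $\pi$. If $x$ is larger than all other letters, no $312$ is created. Otherwise let $y$ be the least letter of $\pi$ above $x$. If a smaller letter $z$ follows $y$ in $\pi$, then $yzx$ is an occurrence of $312$. Suppose instead that $y$ is a right-to-left minimum, and that $uzx$ is an occurrence of $312$. Then $z < x < y \leq u$, so $z$ lies to the left of $y$, and $uzy$ is an occurrence of $312$ in $\pi$, which is impossible. This proves the first statement. The second holds because the $r$th right-to-left minimum is $1$.

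(b) The new letter is a right-to-left minimum, and it destroys exactly the $a$ old ones that lie above it.

(c) The right-to-left minima of $\pi_{2} \cdots \pi_{m}$ are those of $\pi$ other than $\pi_{1}$. So the two sides place the new letter by the same rule, unless $\pi_{1}$ is itself the $a$th right-to-left minimum. In that case $\pi_{1} = 1$ and $a > r(\partial \pi)$, and on both sides the new letter is the smallest.
\end{proof}

\section{The graph of $312$-avoiding permutations}
\label{section_graph}

Fix $n \geq 1$. The directed graph $G(n,312)$ has vertex set $\SSSS_{n}(312)$ and edge set $\SSSS_{n+1}(312)$. An edge $\sigma$ goes from $\tail(\sigma) = \Pi(\sigma_{1} \cdots \sigma_{n})$ to $\head(\sigma) = \partial \sigma$.

We use the conventions of~\cite{EKS}. A {\em closed walk} of length $d \geq 1$ is a list of edges $(e_{1}, \ldots, e_{d})$ with $\head(e_{i}) = \tail(e_{i+1})$ for all $i$, where indices are read modulo $d$. Rotation acts on these lists, and a {\em $d$-cycle} is an orbit with exactly $d$ elements. The following are Theorems~5.1 and~5.2 of~\cite{EKS}.

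\begin{theorem}
\label{theorem_closed_walks}
For $1 \leq d \leq n$, the graph $G(n,312)$ has exactly $\binom{2d}{d}$ closed walks of length $d$.
\end{theorem}

We prove this in Sections~\ref{section_bijection} and~\ref{section_inverse}. The count of cycles follows from it in the usual way.

\begin{theorem}
\label{theorem_cycles}
For $1 \leq d \leq n$, the graph $G(n,312)$ has exactly
$$ \frac{1}{d} \sum_{k | d} \mu(d/k) \binom{2k}{k} $$
$d$-cycles.
\end{theorem}
\begin{proof}
Let $h(k)$ be the number of $k$-cycles. A closed walk of length $d$ has a least period $k$, which divides $d$, and it is the repetition of one of the $k\, h(k)$ closed walks belonging to $k$-cycles. Thus $\binom{2d}{d} = \sum_{k | d} k\, h(k)$ for every $d \leq n$. Now apply M\"obius inversion.
\end{proof}

\section{The bijection}
\label{section_bijection}

By Lemma~\ref{lemma_append}(a), an edge $e$ with tail $\pi$ equals $\pi * a$ for a unique $a$ with $0 \leq a \leq r(\pi)$. Call this number the {\em label} $\ell(e)$. To a closed walk $W = (e_{1}, \ldots, e_{d})$ we assign the word
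$$ \Lambda(W) = \ell(e_{1}) \cdots \ell(e_{d}) . $$
Let $L_{d}$ be the set of words $w_{1} \cdots w_{d}$ of non-negative integers with sum at most $d$. Such a word lists the sizes of the first $d$ of the $d+1$ gaps in a row of $d$ stars and $d$ bars, so $|L_{d}| = \binom{2d}{d}$. We will show that, for $d \leq n$, the map $\Lambda$ is a bijection from the closed walks of length $d$ onto $L_{d}$.

\begin{example}
The closed walks of length $2$ in $G(3,312)$ have the following words.
$$
\begin{array}{lll}
(1234,1234) \mapsto 00, \quad & (1324,2143) \mapsto 01, \quad & (2314,3241) \mapsto 02, \\
(4321,4321) \mapsto 11,       & (2143,1324) \mapsto 10,       & (3241,2314) \mapsto 20.
\end{array}
$$
\end{example}

\begin{lemma}
\label{lemma_sum}
Let $W = (e_{1}, \ldots, e_{d})$ be a closed walk.
\begin{itemize}
\item[(a)] If exactly $j$ of the $e_{i}$ begin with $1$, then the labels of $W$ sum to $d - j$. Hence $\Lambda(W) \in L_{d}$.
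\item[(b)] If $d \leq n$ and some $e_{i}$ ends with $1$, then the labels of $W$ sum to $d$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Deleting the first letter of an edge removes one right-to-left minimum if that letter is $1$, and none otherwise. So by Lemma~\ref{lemma_append}(b),
$$ r(\head(e)) - r(\tail(e)) =
\begin{cases}
 -\ell(e) & \text{if $e$ begins with $1$,} \\
 1 - \ell(e) & \text{otherwise.}
\end{cases} $$
Around a closed walk these differences add up to zero.

(b) Rotate the walk so that $e_{1}$ has its $1$ in the last position, $n+1$. If an edge has its $1$ in position $p \geq 2$, then the next edge has its $1$ in position $p-1$ or $n+1$. Hence, for $i \leq d \leq n$, the $1$ of $e_{i}$ is in position at least $n + 2 - i \geq 2$. Thus $j = 0$ in part~(a).
\end{proof}

\section{The inverse bijection}
\label{section_inverse}

For every vertex $\pi$ and every integer $a \geq 0$, however large, $\pi * a$ is an edge leaving $\pi$. Say that a walk $(e_{1}, \ldots, e_{d})$ {\em follows} the word $w_{1} \cdots w_{d}$ if $e_{i} = \tail(e_{i}) * w_{i}$ for all $i$. From each vertex there is exactly one walk that follows a given word.

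\begin{lemma}
\label{lemma_follow}
Every non-empty word $w$ of non-negative integers is followed by exactly one closed walk.
\end{lemma}
\begin{proof}
The walk from $\pi$ that follows a word $a_{1} \cdots a_{n}$ of length $n$ ends, by repeated use of Lemma~\ref{lemma_append}(c), at the vertex
\begin{equation}
  (\partial^{n} \pi) * a_{1} * \cdots * a_{n} = \varepsilon * a_{1} * \cdots * a_{n} ,
  \label{equation_forget}
\end{equation}
which does not depend on $\pi$. Let $T(\pi)$ be the end of the walk from $\pi$ that follows $w$. We must show that $T$ has exactly one fixed point. The iterate $T^{n}$ takes at least $n$ steps, so by~\eqref{equation_forget} it is constant, say with value $\rho$. Then $T(\rho) = T(T^{n}(\rho)) = T^{n}(T(\rho)) = \rho$, and any fixed point $\pi$ satisfies $\pi = T^{n}(\pi) = \rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem_closed_walks}]
By Lemma~\ref{lemma_sum}(a), $\Lambda$ maps the closed walks of length $d$ into $L_{d}$. A closed walk follows its own word, so $\Lambda$ is injective by Lemma~\ref{lemma_follow}.

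Given $w \in L_{d}$, let $W = (e_{1}, \ldots, e_{d})$ be the closed walk that follows $w$. By Lemma~\ref{lemma_append}(a) we have $\ell(e_{i}) \leq w_{i}$, and the inequality can be strict only if $e_{i}$ ends with $1$. If it were strict for some $i$, then Lemma~\ref{lemma_sum}(b) would give
$$ d = \sum_{i=1}^{d} \ell(e_{i}) < \sum_{i=1}^{d} w_{i} \leq d . $$
Hence $\Lambda(W) = w$. So $\Lambda$ is a bijection onto $L_{d}$, a set of size $\binom{2d}{d}$.
\end{proof}

\begin{example}
Take $n = d = 4$ and $w = 0021$. By~\eqref{equation_forget} the closed walk starts at the vertex $\varepsilon * 0 * 0 * 2 * 1 = 3421$. It is
$$ 3421 \xrightarrow{\;34215\;} 3214 \xrightarrow{\;32145\;} 2134
        \xrightarrow{\;21453\;} 1342 \xrightarrow{\;14532\;} 3421 . $$
One edge begins with $1$, and the labels sum to $3$, in agreement with Lemma~\ref{lemma_sum}(a).
\end{example}

Counting the words with sum exactly $d - j$ gives a refinement.

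\begin{corollary}
For $0 \leq j \leq d \leq n$ and $d \geq 1$, the number of closed walks $(e_{1}, \ldots, e_{d})$ in $G(n,312)$ in which exactly $j$ of the $e_{i}$ begin with $1$ is $\binom{2d-j-1}{d-1}$.
\end{corollary}

For $j \geq 1$ this is also the number of $312$-avoiding affine permutations of period $d$ with $j$ cut points, found in~\cite[Theorem~4.2]{EKS}.

\begin{remark}
The hypothesis $d \leq n$ was used only for surjectivity, and it is sharp. For $d > n$ the map $\Lambda$ is still an injection into $L_{d}$, but it misses the word $d\,0 \cdots 0$, since no label exceeds $n$. So there are then fewer than $\binom{2d}{d}$ closed walks of length $d$.
\end{remark}

\section{Open problems}
\label{section_open}

\begin{question}
The number of closed walks in $G(n,321)$ was asked for in~\cite{EKS}, and the proof above does not carry over. The letters that can be appended to a $321$-avoiding permutation are governed by its left-to-right maxima, and deleting the first letter may create new ones. Is there another labelling of this graph for which the words of closed walks can be described?
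\end{question}

\begin{question}
Let $S$ be a set of patterns that includes $312$. The closed walks of length $d$ that use only $S$-avoiding edges are mapped by $\Lambda$ injectively into $L_{d}$. For which sets $S$ is the image given by simple inequalities?
\end{question}

\end{document}
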